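# Periodic Linear Fractional Recurrences of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Given $\alpha,\beta\in\mathbf C^{k+1}$, we consider the recurrence
$$x_{n+k}=\frac{\alpha_0+\alpha_1x_n+\cdots+\alpha_kx_{n+k-1}}{\beta_0+\beta_1x_n+\cdots+\beta_kx_{n+k-1}}.\tag{0.1}$$
We assume that $\alpha$ and $\beta$ are linearly independent and that $(\alpha_1,\beta_1)\ne(0,0)$. Then $f:(x_0,\dots,x_{k-1})\mapsto(x_1,\dots,x_k)$ is birational. The recurrence is *periodic* if $f$ has finite order, and this order is its *period*. The problem of finding all periodic recurrences (0.1) is posed in [GL]; see also [Lo].

Three reductions are immediate. If the denominator is constant, the problem is one of linear algebra; otherwise we call (0.1) *nonlinear*. Recurrences related by a substitution $x_n\mapsto \kappa x_n+\mu$ are called *equivalent*. Finally, let $d$ be the greatest common divisor of $k$ and of all $j$ for which $x_{n+j}$ occurs on the right of (0.1). Then (0.1) consists of $d$ interlaced copies of a recurrence of order $k/d$, its *primitive part*. We call (0.1) *primitive* if $d=1$.

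Bedford and Kim solved the problem for primitive nonlinear recurrences of orders 2 and 3. The periods are 5, 6, 8, 12, 18 and 30 for $k=2$ [BK1], and 8 and 12 for $k=3$ [BK2]. In [BK3] they constructed, for every $k$, a family of $k$ recurrences of period $4k$, and left open whether there are others.

For $k\ge4$, the classifications known to us concern special families. Csörnyei and Laczkovich [CsLa] treated the denominator $x_n$, under a nondegeneracy hypothesis on the numerator. Cima, Gasull and Mañosas [CGM] treated nonnegative coefficients for $k\le5$ and $k=7,9,11$. Here we settle all the remaining orders, with arbitrary complex coefficients.

**Theorem 0.1.** *Let $k\ge4$. A primitive nonlinear recurrence (0.1) is periodic if and only if it is equivalent to*
$$x_{n+k}=\frac{\frac{\zeta}{1-\zeta}+\zeta x_{n+1}+\zeta^2x_{n+2}+\cdots+\zeta^{k-1}x_{n+k-1}}{1+x_n},\qquad \zeta^k=-1.\tag{0.2}$$
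*These $k$ recurrences are pairwise inequivalent, and each has period $4k$.*

Up to scaling, (0.2) is the family of [BK3], so the new assertion is "only if". Together with [BK1,2] it determines the periods in every order.

**Theorem 0.2.** *Suppose that (0.1) is nonlinear and periodic, and that its primitive part has order $k_0\ge2$. Then either the period is $4k$; or $k_0=3$ and the period is $8k/3$; or $k_0=2$ and the period is one of $5k/2,\ 3k,\ 6k,\ 9k,\ 15k$.*

We also answer the question left open in [CGM], which is Problem 11 of [G].

**Theorem 0.3.** *If (0.1) is periodic and has nonnegative coefficients, then up to a positive scaling its primitive part is one of*
$$x_{n+1}=x_n,\quad x_{n+1}=\frac1{x_n},\quad x_{n+2}=\frac{x_{n+1}}{x_n},\quad x_{n+2}=\frac{1+x_{n+1}}{x_n},\quad x_{n+3}=\frac{1+x_{n+1}+x_{n+2}}{x_n}.$$

The method of [BK1–3] is to follow the orbits of exceptional hypersurfaces. We work instead with leading terms at infinity, in directions where no cancellation occurs. The degrees then satisfy a recurrence of max type; the connection with such recurrences appears already in [CsLa].

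In §1 we obtain a normal form. In §2 we find a combinatorial condition which makes a degree drift linearly. In §§3–4 we show that all of $x_{n+1},\dots,x_{n+k-1}$ must occur in the numerator. In that case some of the leading terms evolve by Möbius maps, and in §§5–6 we use this to determine the coefficients.

## §1. Linear Fractional Recurrences

We regard $x_n$, $n\in\mathbf Z$, as elements of $K=\mathbf C(x_0,\dots,x_{k-1})$. Any $k$ consecutive terms generate $K$. When $f$ is periodic, $N$ denotes a sufficiently divisible multiple of the period. Intervals are intervals of integers.

The first lemma is essentially [BK3, Corollary 3.3].

**Lemma 1.1.** *If (0.1) is nonlinear and periodic, then $\beta_1\ne0$ and $\beta_2=\cdots=\beta_k=0$. After a translation it has the form*
$$x_{n+k}(x_n+b)=A_n,\qquad A_n:=a+\sum_{j=1}^{k-1}a_jx_{n+j}.\tag{1.1}$$

*Proof.* If $\beta_1=0$, then $f^{-1}$ is a polynomial map with nonconstant Jacobian. Its inverse $f=(f^{-1})^{N-1}$ is also polynomial, which is impossible. So we may take $\beta_1=1$, and a translation makes $\alpha_1=0$.

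Suppose that $\beta_{d+1}\ne0$ for some $d\ge1$, and take $d$ maximal. Then
$$x_n=\frac{\alpha_0+\sum_{j=1}^{k-1}\alpha_{j+1}x_{n+j}}{x_{n+k}}-\beta_0-\sum_{j=1}^d\beta_{j+1}x_{n+j}.$$
Define linear forms by $L_n=x_n$ for $0\le n<k$ and $L_n=-\sum_{j=1}^d\beta_{j+1}L_{n+j}$ for $n<0$. For $n\le0$ the forms $L_n,\dots,L_{n+d-1}$ are a basis of the span of $x_0,\dots,x_{d-1}$. In particular no $L_n$ vanishes, and downward induction shows that $x_n-L_n$ has total degree $\le0$. Hence $x_n\ne x_{k-1}$ for all $n<0$, contrary to periodicity. ∎

We call $S=\{j:a_j\ne0\}\subset[1,k-1]$ the *support*. Primitivity means $\gcd(S\cup\{k\})=1$. The next proposition is a form of the classical condition on the eigenvalues at a fixed point (cf. [KG]). It does not require $f$ to be regular at that point.

**Proposition 1.2.** *Suppose that (1.1) is periodic and $S\ne\emptyset$. There is $\kappa\ne0$ such that $\kappa a_{k-j}=\overline{\kappa a_j}$ for all $j$ and $\kappa b\in i\mathbf R$. In particular $S=k-S$. If $b=1$, then $a_{k-j}=-\bar a_j$, and the $a_j$ lie in a cyclotomic field.*

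*Proof.* Let $X\subset\mathbf P^N$ be the closure of the image of $(x_0,\dots,x_{N-1})$. It is a rational variety of dimension $k$, invariant under the cyclic shift of the coordinates. The shift lifts to an equivariant resolution of $X$ [K]. There its holomorphic Lefschetz number is 1, so it has a fixed point [GH]. Thus it also has a fixed point on $X$.

The equations (1.1) hold on $X$, with indices modulo $N$. At infinity they become $x_nx_{n+k}=0$, which no eigenvector of the shift satisfies. So the fixed point is a finite point $(p,\dots,p)$. The Zariski tangent space there has dimension at least $k$, and it lies in the solution space of the linearized equations. These form a circulant system, whose nullity is the number of $N$-th roots of unity at which
$$P(\lambda)=(p+b)\lambda^k-\sum_j a_j\lambda^j+p$$
vanishes. Since $P\ne0$, it has degree $k$ and all its roots are roots of unity.

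Hence, for a suitable $\kappa\neq0$, the coefficients of $\lambda^j$ and $\lambda^{k-j}$ in $\kappa P$ are complex conjugates. Moreover $a_j/(p+b)$ and $b/(p+b)$ lie in a cyclotomic field. The assertions follow. ∎

Until the proof of Theorem 0.1 is complete, we assume that $k\ge4$, that (1.1) is primitive, and that $S=k-S$. Then $|S|\ge2$. We set $m=\min S$ and $\ell=k-m=\max S$.

## §2. Weighted Degrees

Assign real weights to $k$ consecutive terms $x_n$. Every nonzero $\varphi\in K$ then has a weighted degree $\deg\varphi$. It also has a leading term $\langle\varphi\rangle$, the quotient of the top weighted homogeneous parts of its numerator and denominator. We compare (1.1) with
$$u_{n+k}+u_n=\max_{j\in S}u_{n+j}.\tag{2.1}$$

**Lemma 2.1.** *Let $(u_n)$ be a nonnegative solution of (2.1) on an interval, and use its first $k$ values as weights. Then $\deg x_n=u_n$ on the interval, and any $k$ consecutive leading terms $\langle x_n\rangle$ there are algebraically independent. If $b=0$, the same holds for solutions of arbitrary sign, provided that $0$ is included in the maximum when $a\ne0$.*

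*Proof.* Suppose that this holds for $x_n,\dots,x_{n+k-1}$. By independence, the terms of top degree in $A_n$ do not cancel. Also $\langle x_n+b\rangle$ is $\langle x_n\rangle$ or $\langle x_n\rangle+b$, and has degree $u_n$. So $\deg x_{n+k}=u_{n+k}$. The relation $\langle x_{n+k}\rangle\langle x_n+b\rangle=\langle A_n\rangle$ shows that replacing $\langle x_n\rangle$ by $\langle x_{n+k}\rangle$ does not change the field generated. ∎

A *coloring* is a function $c:\mathbf Z\to\{1,-1,0\}$ with $c(n+k)=-c(n)$. We say that $n$ is *colored* if $c(n)\neq0$, and *balanced* if $c$ takes both values $\pm1$ on $n+S$. Both properties depend only on the class of $n$ modulo $k$. A coloring is *closed* if every colored class is balanced, and *good* if every class is balanced. Note that $n+S$ meets each class at most once, and does not meet the class of $n$.

**Proposition 2.2.** *Suppose that $f$ is periodic. If two closed colorings differ on a single class and one of them is good, then so is the other.*

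*Proof.* If both are nonzero on that class, then erasing the class gives a closed coloring. So it suffices to consider a closed coloring $c$ and a good coloring $c'$ obtained from it by coloring one more class, say $c'(v)=1$. We must show that $c$ is good. The class of $v$ is balanced for $c$.

In each class which is not balanced for $c$, choose $w$ so that $c$ does not take the value $1$ on $w+S$. Since $c'$ is good, $w+S$ meets $v+2k\mathbf Z$, and $c$ takes the value $1$ on $w+k+S$. For small $\epsilon>0$ we define $u_n$ as follows.

- Put $u_n=1$ if $c(n)=1$, and $u_n=0$ if $c(n)=-1$.
- Put $u_n=1-\epsilon$ on $v+2k\mathbf Z$, and $u_n=\epsilon$ on $v+k+2k\mathbf Z$.
- Put $u_n=\frac12$ on the remaining balanced classes.
- For each chosen $w$, put $u_{w+2kr}=\frac12+r\epsilon$ and $u_{w+k+2kr}=\frac12-(r+1)\epsilon$.

Fix a bounded interval and take $\epsilon$ small enough. Then $u_n\ge0$ there. Both sides of (2.1) equal $1-\epsilon$ if $n$ lies in one of the sets $w+2k\mathbf Z$, and both equal $1$ otherwise. By Lemma 2.1, an unbalanced class would give $\deg x_{w+N}\ne\deg x_w$. ∎

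We will specify colorings on $[1,k]$. Two points of $[1,k]$ are *neighbors* if their distance lies in $S$. Since $S=k-S$, the set $n+S$ consists of the larger neighbors of $n$ and the translates by $k$ of its smaller neighbors. Thus $n$ is balanced exactly when it has two neighbors of opposite colors on the same side, or two neighbors of the same color on opposite sides.

Let $U\subset[1,k-1]\setminus S$. We say that $n$ is *covered* by any larger neighbor in $U$, and by any smaller neighbor outside $U$. We call $U$ a *cover* if every $n\in[1,k-1]$ is covered.

**Corollary 2.3.** *Suppose that $U$ and $k-U$ are covers. Suppose also that there is $v\in S$ such that either $2v=k$, or $2v<k$ and $2v$ is covered, with respect to $U$, by a neighbor other than $v$. Then $f$ is not periodic.*

*Proof.* Let $c=0$ at $v$ and $k$, let $c=-1$ on $U$, and let $c=1$ elsewhere on $[1,k]$. If $n$ is covered by $v$, then $n=v+s$ with $s\in S$, and $n$ is also covered by $s$. So every $n\in[1,k-1]$ is covered by a neighbor other than $v$. This means that $c$ takes the value $-1$ on $n+S$.

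The same argument applies to $k-U$, $k-v$ and $k-n$, since $2(k-v)\ge k$. It shows that $c$ takes the value $1$ on $n+S$. Thus $c$ is closed. It is not good, because $c\ge0$ on $S$. Setting $c(v)=-1$ makes it good, so Proposition 2.2 applies. ∎

## §3. Non-Periodicity

In this section we prove the following.

**Theorem 3.1.** *If $f$ is periodic and $|S|\ge3$, then $S=[1,k-1]$, or $k=6$ and $S=\{1,3,5\}$.*

Throughout the section $f$ is periodic and $|S|\ge 3$. Let $m'\le k/2$ be the second smallest element of $S$, and set $\sigma=m'-m$. A *gap* is an interval $(s,s')$ between consecutive elements of $S$, and its length is $s'-s$.

**Lemma 3.2.** *We have $\sigma\ge m$.*

*Proof.* Suppose that $\sigma<m$. Let $j$ be the largest element of $S$ less than $2m$, so that $j\ge m'$. If $j<\ell$, let $(j,j')$ be the next gap, of length $g$. If $g\ge m$, the gap $(k-j',k-j)$ cannot lie to the left of $j$, so either $j'\le k/2$ or $j'=k-j$. The following cases are therefore exhaustive. In each of them Corollary 2.3 gives a contradiction.

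*Case 1: $j<\ell$ and $g<m$.* Take $U=[1,m)\cup(\ell,k)$. If $n<2m$, then one of $s=m,j,j'$ lies in $(n,n+m)$, and $n+k-s\in U$ covers $n$. If $n\ge2m$, then $n-m$ covers $n$. Take $v=m'$.

*Case 2: $j<\ell$, $g\ge m$, and either $j'\le k/2$, or $j'=k-j$ and $g\le j$.* Take $U=U_0\cup(k-U_0)$, where $U_0=[j'-m,j')\setminus\{j\}$. Every element of $U$ exceeds $g$.

A point $n\le m$ is covered by $n+k-j'$, unless $n=m=g$, in which case it is covered by $2m\in U_0$. A point $n>m$ is covered by $n-m$, unless $n-m\in U$. In that event $j'\le n<j'+m$ or $k-j'<n\le k-j+m$. If $s$ is the largest element of $S$ less than $n$, then $n-s\le g$, so $n-s$ covers $n$. Take $v=m$; the point $2m$ is covered by $2m-j<m$.

*Case 3: either (i) $j=\ell$, or (ii) $j'=k-j$ and $g>j$.* Let $G=\emptyset$ in (i) and $G=(j,k-j)$ in (ii). Choose $U\subset[1,m)\cup G\cup(\ell,k)$ with this property: whenever $n$ and $n+\sigma$ both lie in one of the intervals
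$$[1,m'),\qquad G,\qquad (k-m',k),$$
exactly one of them is in $U$. This determines $U\setminus G$, which is symmetric under $n\mapsto k-n$. We choose $U\cap G$ so that $m'+\sigma\notin U$.

No two elements of $U$ differ by $\sigma$, so a point $n>m'$ is covered by $n-m$ or $n-m'$. A point $n<m$ is covered by $n+k-m'$ or $n+\ell$. If $m\le n\le m'$, then $n+m$ and $n+m'$ both lie in $G$ in case (ii), and both lie in $(\ell,k)$ in case (i), so one of them covers $n$. The only exception is $n=m'=k/2$ in case (i). Then the neighbors $\sigma$ and $k-\sigma$ are both in $U$ or both outside it, and one of them covers $n$.

The same reasoning shows that $k-U$ is a cover. Take $v=m'$; if $2v<k$, it is covered by $m'+\sigma$. ∎

**Lemma 3.3.** *Every gap has length at most $\sigma$.*

*Proof.* The first and last gaps have length $\sigma\ge m$. Suppose that another gap $(s,s')$ has length greater than $m$. Then $L:=2m'+m<k$.

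Define $c^*$ on $[1,k]$ by $c^*=1$ on $[1,m']$ and $c^*(n)=-c^*(n-\sigma)$ for $n>m'$. For $m'+m\le t\le L$, let $c_t$ equal $c^*$ on $[1,t]$, $1$ on $(t,L]$, and $0$ on $(L,k]$. Then $c_t=-1$ on $(m',m'+m]$, and no two points of color $-1$ differ by $\sigma$. Each $c_t$ is closed, as we see by considering $n\in[1,L]$.

- If $n\le m$, then $n+m$ and $n+m'$ have opposite colors.
- If $m<n\le m'+m$, then $n-m$ has color $1$, and so does one of $n+m$, $n+m'$.
- If $m'+m<n\le t+m$, then $n-m$ and $n-m'$ have opposite colors.
- If $n>t+m$, then $n-m$ has color $1$. Either $n\le2m'$ and $n+m$ has color $1$, or $n>2m'$ and $n-m'$ has color $-1$.

Starting from $c_L$, color $L+1,\dots,k$ in turn according to $c^*$. Each new point $n$ is balanced by $n-m$ and $n-m'$. These colorings are closed, and the last one is good.

By Proposition 2.2, $c_{m'+m}$ is good. But the point $s'+m'\in(L,k]$ has no neighbor in $(m',m'+m]$. All its colored neighbors are therefore smaller and of color $1$, so it is not balanced. ∎

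**Lemma 3.4.** *None of the following holds:*

(a) *there is $s\in S$ with $s+m\notin S$ and $\sigma<s+m<k-\sigma$;*

(b) *$\sigma>m$ and $m'+m\in S$;*

(c) *$|S|=3$ and $\sigma>2m$.*

*Proof.* (a) Take $U=(\sigma,k-\sigma)\setminus S$. By Lemmas 3.2 and 3.3, every $n>m$ has a smaller neighbor in $[1,\sigma]$, which covers it. A point $n<m$ is covered by $n+k-m'$, and $m$ is covered by $s+m$. Corollary 2.3 applies with $v=m'>\sigma$.

(b) Since $m'+m<\ell$, we have $m'+m\le k-m'$. Define $c$ on $[1,k]$ by
$$c(n)=-c(m'+n)=(-1)^{\lfloor(n-1)/m\rfloor}\quad(1\le n\le m'),\qquad c(n)=-c(n-\sigma)\quad(n>2m').$$
Let $c_0$ agree with $c$ on $[1,m]\cup(m',m'+2m]$ and vanish on the rest of $[1,k]$. For $1\le i\le m$, the points $i$, $m'+i$, $m'+m+i$ are mutual neighbors with colors $1,-1,1$. So $c_0$ is closed. It is not good, since $2m+1$ has at most one colored neighbor.

Now restore the values of $c$ one at a time. For $n=m+1,\dots,m'$, first color $n$, which is balanced by $n-m$ and $n+m'$. Then color $m'+m+n$, which is balanced by $n$ and $m'+n$. Finally color the points $n>2m'+m$ in increasing order; each is balanced by $n-m$ and $n-m'$. All these colorings are closed and the last is good, contrary to Proposition 2.2.

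(c) Here $m'=k/2$. Take $U=[m'-m,m'+m]\setminus\{m'\}$. A point $n\le m$ is covered by $n+m'$, and $m'$ is covered by $m'+m$. A point $n\in(m',m'+2m]$ is covered by $n-m'<\sigma$. Every other point $n$ is covered by $n-m$. Corollary 2.3 applies with $v=m'$. ∎

*Proof of Theorem 3.1.* Suppose that $\sigma=m$. If $m=1$, then $S=[1,k-1]$ by Lemma 3.3. If $m>1$, then by primitivity $S$ has a least element $s_0$ not divisible by $m$. We have $s_0>2m$ and $s_0-m\notin S$, so (a) holds with $s=k-s_0$.

Suppose that $\sigma>m$. If $|S|\ge4$, then either (b) holds, or (a) holds with $s=m'$. So $|S|=3$. If $\sigma<2m$, then (a) holds with $s=m$, and if $\sigma>2m$, then (c) holds. Hence $\sigma=2m$, so $S=\{m,3m,5m\}$ and $k=6m$. Primitivity gives $m=1$. ∎

## §4. Exceptional Supports

Two kinds of support remain to be excluded. We treat them by following the degrees directly.

**Lemma 4.1.** *If $|S|=2$, then $f$ is not periodic.*

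*Proof.* Suppose that $f$ is periodic. We have $S=\{m,\ell\}$, where $\gcd(m,\ell)=1$ and $\ell\ge3$. For $r$ modulo $\ell$, let $R_r=rm+\ell\mathbf Z$. If $n\in R_r$, then $n+\ell\in R_r$, while $n+m$ and $n+k$ lie in $R_{r+1}$. Write $u_n=\deg x_n$.

Let $b=0$. On $[m,m+k)$ take the weight $M$ on $R_0$, the weight $1$ at $k$, and $0$ elsewhere. By Lemma 2.1, on any bounded range, $u_n=M+O(1)$ on $R_0$ and $u_n=O(1)$ elsewhere as $M\to\infty$. Fix $M$ large, and let $\bar u_r$ be the mean of $u_n$ on $R_r$ over a period.

For $n\in R_0$ we have $u_{n+k}+u_n=u_{n+\ell}$, so $\bar u_1=0$. For $n\in R_1$ we have $u_{n+k}+u_n\ge u_{n+m}$, with strict inequality at $n=m$. So $\bar u_1>0$, a contradiction.

Let $b\ne0$. Take $M$ large compared with $N$, and consider the values
$$u_n=M-n/\ell\ \text{ on }R_0,\qquad u_n=-1\ \text{ on }R_1,\qquad u_n=1\ \text{ on }R_{\ell-1},\qquad u_n=0\ \text{ elsewhere}.$$
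We use them as weights on $[0,k)$ and claim that they are the degrees for $0\le n\le N$. This will contradict $x_N=x_0$.

Let $K_1=\mathbf C$. For $2\le r\le \ell-2$, let $K_r$ be generated by the initial variables with indices in $R_2\cup\dots\cup R_r$. We include in the induction the statement that, for these $r$ and for $n\in R_r$, the term $\langle x_n\rangle$ lies in $K_r$ and is transcendental over $K_{r-1}$.

If $n\in R_{\ell-1}$ or $n\in R_0$, then $A_n$ has a single dominant term, and $u_{n+k}=u_{n+m}-1$ or $u_{n+k}=-1$, respectively. If $n\in R_r$ with $1\le r\le \ell-2$, then $x_n+b$ has degree $0$ and its leading term lies in $K_r$. For $r=\ell-2$ this gives $u_{n+k}=1$. For $r<\ell-2$, the term $\langle x_{n+k}\rangle$ is a nonconstant affine function of $\langle x_{n+m}\rangle$ over $K_r$, and has degree $0$. This completes the induction. ∎

**Lemma 4.2.** *If $k=6$ and $S=\{1,3,5\}$, then $f$ is not periodic.*

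*Proof.* Let $b=0$, and take $(u_0,\dots,u_5)=(M,M+1,0,0,M,M)$ with $M$ large. On a bounded range, $u_n=M+O(1)$ for $n\equiv0,1\pmod4$, and $u_n=O(1)$ otherwise. Hence
$$u_{4i+6}+u_{4i}=\max(u_{4i+1},u_{4i+5}),\qquad u_{4i+8}+u_{4i+2}=u_{4i+5}.$$
If $f$ were periodic, the two left sides would have equal sums over a period. This is impossible because $u_1>u_5$.

Let $b\ne0$, and write $X_n=\langle x_n\rangle$. Suppose that $x_1,\dots,x_5$ have degrees $0,0,0,1,0$ and independent leading terms, and that $\deg x_6<0$. We show that the same holds with all indices increased by 12. First,
$$X_7=\frac{a_3X_4}{X_1+b},\quad X_8=\frac{a_5X_7}{X_2+b},\quad X_9=\frac{a_1X_4+a_5X_8}{X_3+b},\quad X_{10}=\frac{a_3X_7+a_5X_9}{X_4},\quad X_{11}=\frac{a_3X_8}{X_5+b}.$$
Each step is invertible, so $X_7,\dots,X_{11}$ are independent. Their degrees are $1,1,1,0,1$. Next, $bX_{12}=a_1X_7+a_3X_9+a_5X_{11}$, so $X_8,\dots,X_{12}$ are independent. Then
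$$X_{13}=\frac{a_1X_8+a_5X_{12}}{X_7},\qquad X_{14}=\frac{a_1X_9+a_3X_{11}}{X_8},\qquad X_{15}=\frac{a_3X_{12}}{X_9},$$
$$X_{16}=\frac{a_1X_{11}}{X_{10}+b},\qquad X_{17}=\frac{a_1X_{12}+a_5X_{16}}{X_{11}},$$
with degrees $0,0,0,1,0$.

The last four equations can be solved for $X_8,\dots,X_{11}$, so $X_{12},X_{14},X_{15},X_{16},X_{17}$ are independent. In these coordinates, $X_{13}\to a_5X_{12}/X_7$ as $X_{14}\to\infty$. Here $X_7$ is a linear form in $X_{12}$ and $X_{16}$ over $\mathbf C(X_{15},X_{17})$, and the coefficient of $X_{16}$ is nonzero. So $X_{13}$ depends on $X_{12}$, and $X_{13},\dots,X_{17}$ are independent. It follows that $\deg x_{18}=-1$.

If we start with $\deg x_6=-\frac12$, then $\deg x_{6+12i}=-1$ for all $i\ge1$. Thus $f$ is not periodic. ∎

## §5. Critical Case

Following [BK3], we call (1.1) *critical* if $S=[1,k-1]$. By §§3–4, a periodic map is critical.

**Theorem 5.1.** *If $f$ is critical and periodic, then $b\ne0$. After scaling so that $b=1$, we have $a_j=\zeta^j$ for all $j$, where $\zeta^k=-1$.*

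Choose positive integers with $h+h'+h''=k$. Let $(h_r)$ be the sequence of period 3 with $(h_0,h_1,h_2)=(h,h'',h')$. Set $n_0=0$ and $n_{r+1}=n_r+k-h_r$, so that $n_{r+3}=n_r+2k$. Every interval $(n,n+k)$ contains some $n_r$. Therefore
$$u_{n_r}=1,\qquad u_{n_r+k}=0,\qquad u_n=\tfrac12\ \text{ otherwise}\tag{5.1}$$
is a solution of (2.1). We take it for our weights, and we assume for the rest of this section that $f$ is periodic.

Let $y_r=\langle x_{n_r}\rangle$ and $z_r=\langle x_{n_r+k}\rangle$. Equation (1.1) at $n_r$ and at $n_r+k$ gives
$$z_ry_r=a_{k-h_r}y_{r+1},\qquad (z_r+b)y_{r+3}=a_{h_{r+2}}y_{r+2}.\tag{5.2}$$
Thus $z_{r+2}=M_{h_{r+2}}(z_r)$, where $M_g(z)=a_ga_{k-g}/(z+b)$. Consequently
$$z_{3r+6}=\Phi(z_{3r}),\qquad \Phi:=M_h\circ M_{h''}\circ M_{h'}.$$
By Lemma 2.1, $z_0$ and $z_1$ are independent, and hence so are $z_0$ and $z_3$. In particular $\Phi$ has finite order.

**Lemma 5.2.** *Let $h=i+j$ with $i,j\ge1$, and set*
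$$\psi(z)=C\,\frac{z-\xi}{z+b},\qquad \xi=-\frac{a_ja_{k-h}}{a_{k-i}},\qquad C=\frac{a_{h'}a_{k-i}}{a_{k-h}a_{j+h'}}.$$
*Then $\prod_{0\le r<N/4k}\psi(\Phi^rz)=\pm1$ identically. In particular $\xi$ lies in the $\Phi$-orbit of $-b$.*

*Proof.* Let $n=2kr-j$. Then $x_{n-k}$, $x_n$, $x_{n+k}$ have degree $\frac12$. By (1.1) and (5.2),
$$\frac{\langle x_{n+k}\rangle}{\langle x_{n-k}\rangle}=\frac{\langle A_n\rangle}{\langle A_{n-k}\rangle}=\frac{a_jy_{3r}+a_{k-i}y_{3r+1}}{a_{j+h'}y_{3r-1}}=C\,\frac{z_{3r}-\xi}{z_{3r-3}+b}.$$
Multiplying over a period gives $\prod_{0\le r<N/4k}\psi(\Phi^rz_0)\psi(\Phi^rz_3)=1$. The identity follows because $z_0$ and $z_3$ are independent. If $\xi\ne-b$, the zero of $\psi$ at $\xi$ must cancel a pole of some $\psi\circ\Phi^r$. ∎

If $b=0$, the orbit of $-b$ is $\{0,\infty\}$, which does not contain $\xi$. Since $k\ge4$ allows $h=2$, we conclude that $b\ne0$. (For the case $b=0$, compare [CsLa].) We scale so that $b=1$. By Proposition 1.2,
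$$\tau_g:=-a_ga_{k-g}=|a_g|^2>0.$$
Set $w_g=1-\tau_g$, so that $w_{k-g}=w_g$. The fixed point equation of $\Phi$ is $q(z)=0$, where
$$q(z)=w_{h''}z^2+(w_{h'}+w_{h''}-w_h)z+\tau_hw_{h'},\qquad q(-1)=\tau_{h'}w_h.\tag{5.3}$$

The map $\Phi$ is real, has positive determinant, and has finite order. So either it is the identity, or it has two nonreal fixed points. By (5.3), in the first case $w_h,w_{h'},w_{h''}$ all vanish, and in the second case none of them does. Taking $h'=1$, we see that either all of $w_1,\dots,w_{k-1}$ vanish or none does.

Put $a_k=-1$. For $j\ge1$, $g\ge2$ and $j+g\le k$, we have
$$a_ja_g/a_{j+g}\in\mathbf R.\tag{5.4}$$
Indeed, this quotient is $\tau_j$ if $j+g=k$. Otherwise it is $-\xi$ for $h=k-g$, and the orbit of $-1$ is real.

Write $a_j=e_j\zeta^j$, where $\zeta=a_1/|a_1|$. Using (5.4) with $j=1$, and then with $j=g=2$, we find that all $e_j$ are real. Thus $\tau_j=e_j^2$, $e_k=\pm1$, and $e_{k-j}=e_ke_j$.

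**Lemma 5.3.** *Suppose that no $w_g$ vanishes. For positive integers with $i+j+h'+h''=k$, and $h=i+j$, we have*
$$(w_{h'}+w_{h''}-w_h)\Big(1-\frac{e_ie_j}{e_h}\Big)=w_iw_{h'}+w_jw_{h''}-w_hw_{j+h'}.\tag{5.5}$$

*Proof.* Let $z_*$ be a root of $q$. By Lemma 5.2, $\psi(z_*)$ is a root of unity. For real $x$ we have $q(x)=w_{h''}|x-z_*|^2$, so $|\psi(z_*)|=1$ gives $|C|^2q(\xi)=q(-1)$. Here $\xi=-e_je_h/e_i$ and $|C|^2=\tau_{h'}\tau_i/(\tau_h\tau_{j+h'})$. Substitution gives
$$w_{h''}\tau_j+w_{h'}\tau_i-(w_{h'}+w_{h''}-w_h)\frac{e_ie_j}{e_h}=w_h\tau_{j+h'},$$
which is (5.5). ∎

In the next two lemmas we write $t=\tau_1=e_1^2$ and $e=e_2$.

**Lemma 5.4.** *If $k\ge5$, then all $w_g$ vanish.*

*Proof.* Suppose that none does. We apply (5.5) with $(i,j,h',h'')$ equal to $(1,1,1,k-3)$, $(k-3,1,1,1)$, $(1,1,2,k-4)$ and $(k-4,2,1,1)$. The first two have the same right side, and so do the last two. We obtain
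$$(w_1+w_3-w_2)(1-t/e)=(2w_1-w_2)(1-e_1e_3/e),\tag{5.6}$$
$$w_4(1-t/e)=(2w_1-w_2)(1-e_4)=w_1w_2+w_1w_4-w_2w_3.\tag{5.7}$$
The equality of the outer terms in (5.7), divided by $e-1$, becomes
$$tw_4=e(1+e)(t-\tau_3).\tag{5.8}$$
In particular $e_3\ne e_1$.

Set $\nu=(1+e_4)/e$, which is nonzero. The first equality in (5.7), divided by $1-e_4$, is
$$\nu(e-t)=2w_1-w_2=1+e^2-2t.\tag{5.9}$$
Here $e\ne t$, for otherwise $(1-e)^2=0$. Now (5.6) reduces to $(e_1-e_3)(e_1+e_3)=\nu e_1(e_1-e_3)$. Thus $e_3=(\nu-1)e_1$, while $e_4=\nu e-1$.

Substituting these in (5.8) gives $2-\nu e=(1+e)(2-\nu)$, that is, $\nu=2e$. Then (5.9) gives $2t=1+e$. For $(h,h',h'')=(k-2,1,1)$ we therefore have
$$q(z)=(1-t)z^2+(1+e^2-2t)z+e^2(1-t)=\tfrac12(1-e)(z-e)^2.$$
This has a real root, which is a contradiction. ∎

For $k=4$ there is only one equation (5.5), and we use arithmetic in place of the others.

**Lemma 5.5.** *If $k=4$, then all $w_g$ vanish.*

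*Proof.* Suppose that none does. From $e_2=e_4e_2$ we get $e_4=1$, so $e_3=e_1$ and $\zeta^4=-1$. Take $i=j=h'=h''=1$. After removing the factor $1-e$, equation (5.5) reads
$$t(2t+e-1)=e^3(1+e).$$
We have $\psi(z)=te^{-2}(z+e)/(z+1)$. A root $z_*$ of $q$ satisfies $|z_*|^2=e^2$ and $z_*+\bar z_*=-(1+e^2-2t)/(1-t)$. It follows that
$$\lambda:=2\,\mathrm{Re}\,\psi(z_*)=\frac{2t+e-1}{e^2}=\frac{e(1+e)}t.\tag{5.10}$$
Since $\psi(z_*)$ is a root of unity, $\lambda=2\cos(2\pi r/n)$ with $\gcd(r,n)=1$.

We claim that $\lambda>-\frac12$. If $\lambda<0$, then $-1<e<0$, and
$$2t=1-e+\lambda e^2\ge(1+e)(1-2e).$$
Hence $|\lambda|\le2|e|/(1+2|e|)<1$. This in turn gives $2t>1$, and so $|\lambda|<2|e|(1+e)\le\frac12$.

An automorphism of $\mathbf C$, applied to the coefficients, produces another periodic recurrence satisfying the same hypotheses. Since $t=-a_1a_3$ and $e=a_1a_2/a_3$, the claim holds for every conjugate of $\lambda$.

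If $n\notin\{1,4,6\}$, some primitive $n$-th root of unity has argument between $3\pi/5$ and $\pi$. This is clear for $n=2$. Otherwise use the exponent $(n-1)/2$, $n/2-1$ or $n/2-2$, according as $n$ is odd, $n\equiv0$ or $n\equiv2\pmod4$. As $2\cos(3\pi/5)<-\frac12$, we conclude that $\lambda\in\{0,1,2\}$.

By (5.10), $\lambda=0$ gives $e=-1$ and $\lambda=2$ gives $e=1$. Both contradict $w_2\ne0$. If $\lambda=1$, then $e^2+3e-1=0$ and $t=1-2e=4\pm\sqrt{13}$.

By Proposition 1.2, $e_1=a_1/\zeta$ lies in a cyclotomic field, and $e_1^2=t$. Let $\gamma$ be an automorphism of that field with $\gamma(\sqrt{13})=-\sqrt{13}$. Then $(e_1\gamma(e_1))^2=3$. Any automorphism fixing $\sqrt{13}$ sends $e_1$ to $\pm e_1$ and commutes with $\gamma$, so it fixes $e_1\gamma(e_1)$. Thus $\sqrt3\in\mathbf Q(\sqrt{13})$, which is false. ∎

*Proof of Theorem 5.1.* By Lemmas 5.4 and 5.5, all $\tau_g$ equal 1, and every $\Phi$ is the identity. So $\xi=-1$ in Lemma 5.2, and all the quotients (5.4) equal 1. From $a_1^2a_2=a_4=a_2^2$ we get $a_2=a_1^2$. Hence $a_j=a_1^j$ for $1\le j\le k$, and $a_1^k=-1$. ∎

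## §6. Periodic Mappings

It remains to determine the constant term. Let $b=1$ and $a_j=\zeta^j$, where $\zeta^k=-1$, and set $\delta=\zeta-(1-\zeta)a$. The recurrence (0.2) is the case $\delta=0$. The next lemma includes a direct proof of the periodicity found in [BK3].

**Lemma 6.1.** *We have $f^{2k}\ne\mathrm{id}$, and $f^{4k}=\mathrm{id}$ if and only if $\delta=0$.*

*Proof.* Set $F_n=(1+x_n)(1+x_{n+k})$. By (1.1), $F_n=1+a+\sum_{j=0}^{k-1}\zeta^jx_{n+j}$, and therefore
$$\zeta F_{n+1}-\delta=x_nx_{n+k}=\frac{x_nF_n}{1+x_n}-x_n.\tag{6.1}$$
Thus $x_n$ is algebraic over $\mathbf C(F_n,F_{n+1})$. Since $F_0,x_0,\dots,x_{k-2}$ generate $K$, the functions $F_0,\dots,F_{k-1}$ are algebraically independent. By (6.1), $F_1,\dots,F_k$ all have a pole along $x_0=-1$, while $F_0$ does not. So $F_k\ne F_0$, and $D_n:=x_{n+2k}-x_n$ is nonzero.

Subtracting (6.1) from the same equation at $n+k$ gives
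$$\zeta(1+x_{n+k+1})D_{n+1}=x_{n+k}D_n.$$
We multiply this by its shift by $k$ and use (6.1) again:
$$\frac{D_{n+1}D_{n+k+1}}{D_nD_{n+k}}=\frac1\zeta\Big(1-\frac{\delta}{\zeta F_{n+k+1}}\Big).$$
The product of $k$ consecutive such equations is
$$\frac{D_{n+2k}}{D_n}=-\prod_{i=1}^k\Big(1-\frac\delta{\zeta F_{n+k+i}}\Big).$$
By independence, the right side is $-1$ exactly when $\delta=0$. Since $x_{n+4k}-x_n=D_{n+2k}+D_n$, the lemma follows. ∎

**Lemma 6.2.** *If $f$ is periodic, then its period is $4k$.*

*Proof.* Give $x_0,\dots,x_{k-1}$ the weights (5.1), with $(h,h',h'')=(k-2,1,1)$. The differences $n_{r+1}-n_r$ are $2,k-1,k-1$, so the sequence of degrees has least period $2k$. Hence $2k$ divides the period of $f$.

Every $A_n$ has degree 1, so the leading terms $\langle x_n\rangle$ do not depend on $a$. By the case $\delta=0$ of Lemma 6.1, $\langle x_{n+4k}\rangle=x_n$ for $0\le n<k$. Thus the automorphism $T=(f^{4k})^*$ of $K$ preserves all leading terms.

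Let $\varphi=Tx_0-x_0$. The sum $\sum_{0\le r<N/4k}T^r\varphi$ telescopes to zero. If $\varphi$ were nonzero, this sum would have the nonzero leading term $(N/4k)\langle\varphi\rangle$. So $x_{4k}=x_0$ and $f^{4k}=\mathrm{id}$. The period is not $2k$, by Lemma 6.1. ∎

*Proof of Theorem 0.1.* A primitive nonlinear periodic recurrence has the form (1.1) with $S=k-S$, by §1. It is critical by Theorem 3.1 and Lemmas 4.1 and 4.2. By Theorem 5.1 and Lemmas 6.1 and 6.2, it is equivalent to (0.2). The last two lemmas also show that (0.2) has period $4k$.

An equivalence between two recurrences of the form (1.1) must be a scaling, since a translation introduces $x_n$ into the numerator. If both have $b=1$, the scaling is trivial. So the $k$ recurrences (0.2) are inequivalent. ∎

*Proof of Theorem 0.2.* Interlacing $k/k_0$ copies of a recurrence multiplies its period by $k/k_0$. The period of the primitive part is $4k_0$ if $k_0\ge4$. It is 8 or 12 if $k_0=3$ [BK2, Theorem 5]. It is 5, 6, 8, 12, 18 or 30 if $k_0=2$ [BK1, Theorems 1 and 2]. ∎

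*Proof of Theorem 0.3.* We may assume that the recurrence is primitive. If the denominator is constant, take $\beta_0=1$. The Jacobian $\pm\alpha_1$ is a root of unity, so $\alpha_1=1$. Summing a positive solution over a period shows that the other $\alpha_j$ vanish. Primitivity then gives $x_{n+1}=x_n$.

Now suppose that the recurrence is nonlinear. If $k=1$, the matrix of $f$ is nonnegative and nonscalar, and it has finite order in $PGL_2$. Its eigenvalues are real, so their ratio is $-1$. Thus $\alpha_1=\beta_0=0$, and a scaling gives $x_{n+1}=1/x_n$.

If $k\ge2$, take $\beta_1=1$. In the normal form (1.1) we have $a_j=\alpha_{j+1}\ge0$ and $b=\alpha_1+\beta_0$. The constant $\kappa$ of Proposition 1.2 must then be real, so $b=0$ and $a_j=a_{k-j}$. Hence $\alpha_1=\beta_0=0$, and Theorem 0.1 shows that $k\le3$. After a positive scaling the recurrence is
$$x_{n+2}=\frac{a+x_{n+1}}{x_n}\qquad\text{or}\qquad x_{n+3}=\frac{a+x_{n+1}+x_{n+2}}{x_n}.$$
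The first is periodic only for $a=0,1$ [BK1, §6], and the second only for $a=1$ [BK2, Theorem 3]. ∎
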